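\documentclass[10pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptionV}{Assumption V}
\newtheorem*{assumptionB}{Assumption B}
\newtheorem*{assumptionAC}{Assumption AC}

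\begin{document}
\title{Second order stochastic evolution equations with nonlinear damping and semimartingale coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existence, uniqueness and strong convergence of a full discretization, uniformly in time, are proved for second order stochastic evolution equations with monotone damping and random, time-dependent operators. No embedding between the damping space and the energy space is assumed, and the elastic operator may be a semimartingale. The proofs rest on an It\^o formula that answers a question of Emmrich and \v{S}i\v{s}ka. For a scalar coefficient, the semimartingale property cannot be weakened.
\end{abstract}

\section{Introduction}

This article concerns the initial value problem
\[
\ddot u+A(t)\dot u+B(t)u=f+C(t,u,\dot u)\dot W\ \text{ in }(0,T),\qquad u(0)=u_0,\quad \dot u(0)=v_0 .
\]
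The damping $A$ is nonlinear and of monotone type, $B$ is linear, symmetric and positive, and $W$ is an infinite dimensional Wiener process. All operators may be random. In terms of the velocity $v$, the problem reads
\begin{equation}\label{eq:main}
\begin{split}
u(t)&=u_0+\int_0^t v\,ds,\\
v(t)&=v_0+\int_0^t(f-Av-Bu)\,ds+\int_0^t C(u,v)\,dW .
\end{split}
\end{equation}
The velocity lies in a Hilbert space $H$, while $A$ and $B$ are defined on subspaces $V_A$ and $V_B$ of $H$.

The deterministic theory goes back to Lions and Strauss~\cite{LS}. Pardoux~\cite{P} solved the stochastic equation for deterministic operators that are Lipschitz continuous on bounded sets. Emmrich and \v{S}i\v{s}ka~\cite{ES} removed the Lipschitz condition and admitted $\F_0$-measurable operators that do not depend on time. For a full discretization, they proved weak convergence on $(0,T)$ and strong convergence at time $T$. Their theorem requires $V_A\hookrightarrow V_B$, which excludes the wave equation with damping $|\dot u|^{p-2}\dot u$. The embedding is needed for the It\^o formula of Krylov and Rozovskii~\cite{KR}. The later formula of Gy\"ongy and \v{S}i\v{s}ka~\cite{GS} for intersections of spaces does not remove the difficulty, since it would require $v(t)\in V_B$ for almost all $t$. Whether the energy equality holds for unrelated spaces and for random, time-dependent operators was left open in~\cite[Section~1 and Remark~2.5]{ES}.

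Dependence of $B$ on time is delicate even for linear deterministic equations. Bounded variation is sufficient, see De Simon and Torelli~\cite{DT} and Arosio~\cite{Ar}. H\"older continuity is not, as shown by Colombini, De Giorgi and Spagnolo~\cite{CDS}. Tarama~\cite{Ta} obtained energy estimates for certain rougher coefficients that depend on time only.

We have three aims. The first is to prove the energy equality, existence and uniqueness when $V_A\cap V_B$ is merely dense in $H$. Here $A$ and $C$ are only progressively measurable, every growth exponent $p\in(1,\infty)$ is allowed, and $B$ is a semimartingale. Thus $B$ may jump and may be as rough as a Brownian path. The second aim is to show that the full discretization converges strongly in $V_B\times H$, uniformly in time. The third is to show that the conditions on the spaces and, for a scalar coefficient, on the time dependence of $B$ are sharp.

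The discretization is as follows. Let $V_m$ be a finite dimensional subspace of $V_A\cap V_B$, let $r,N\in\N$, $\tau=T/N$ and $t_n=n\tau$. Given $(u^0,v^0)\in V_B\times H$, we seek $v^n\in V_m$ and $u^n=u^{n-1}+\tau v^n$, $n=1,\dots,N$, such that for all $z\in V_m$
\begin{equation}\label{eq:scheme}
\begin{split}
(v^n-v^{n-1},z)+\int_{t_{n-1}}^{t_n}&\la A(s)v^n+B(t_n)u^n-f(s),z\ra\,ds\\
&=\sum_{j=1}^r(g_j^{n-1},z)\big(W_j(t_n)-W_j(t_{n-1})\big).
\end{split}
\end{equation}
Here $g^0=0$ and $g^n=\tau^{-1}\int_{t_{n-1}}^{t_n}C(s,u^n,v^n)\,ds$. For time-independent operators this is the scheme of~\cite{ES}. Averaging the operators in time follows Gy\"ongy and Millet~\cite{GM}.

For deterministic equations, Emmrich and Thalhammer~\cite{ET} proved weak convergence of full discretizations without the embedding. For semilinear stochastic equations, Klioba and Veraar~\cite{KV} proved pathwise uniform convergence of time discretizations with Lipschitz nonlinearities. Cai, Cohen and Wang~\cite{CCW} obtained rates for nonlinearly damped waves with additive noise in dimensions one and two. Klioba~\cite{Kl} obtained rates for tamed schemes under local Lipschitz conditions and coercivity in a smoother space. We make no such assumptions, and we do not obtain a rate.

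Section~\ref{sec:results} gives the assumptions and results, and Section~\ref{sec:ito} proves the It\^o formula. The scheme is estimated in Section~\ref{sec:disc}, and its weak limits are studied in Section~\ref{sec:weak}. Section~\ref{sec:conv} proves convergence and existence. Uniqueness and sharpness are treated in Sections~\ref{sec:uniq} and~\ref{sec:sharp}.

\section{Assumptions and main results}\label{sec:results}

Let $(\Omega,\F,(\F_t),\P)$ satisfy the usual conditions, and let $W=(W_j)_{j\in\N}$ consist of independent $(\F_t)$-Wiener processes. We write $\Omega_T=(0,T)\times\Omega$ and $\E_t=\E(\,\cdot\,|\F_t)$. The letter $c$ denotes constants independent of the approximation parameters. Fix $p\in(1,\infty)$ and put $q=p/(p-1)$. For stochastic calculus we refer to~\cite{DM,Me}. The scalar quadratic variation of a Hilbert space valued local martingale $M$ is $[M]$. We use Davis's inequalities, by which $\E\sup|M|$ and $\E[M](T)^{1/2}$ are comparable if $M(0)=0$.

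Let $(H,(\cdot,\cdot),|\cdot|)$ and $(V_B,\|\cdot\|)$ be real separable Hilbert spaces, and let $V_A$ be a real separable reflexive Banach space. Both $V_A$ and $V_B$ are densely and continuously embedded in $H=H^*$, so $H$ is dense in their duals. Taking $V_B$ to be a Hilbert space is no restriction, since $B$ will define an equivalent inner product. Put $\cH=V_B\times H$, and equip $V=V_A\cap V_B$ with the sum of the two norms. Let $\cS$ be the space of bounded symmetric linear operators $V_B\to V_B^*$. We also write $\|\cdot\|$ for the norms of $\cH$, $V_B^*$ and $\cS$, and $|\cdot|$ for the norm of $l^2(H)$.

\begin{assumptionV}
The space $V$ is dense in $H$.
\end{assumptionV}

We fix increasing finite dimensional subspaces $V_m$ whose union is dense in $V$. An $\cS$-valued process $S$ is called adapted if $\la Sy,z\ra$ is adapted for all $y,z\in V_B$.

\begin{assumptionB}
We have $B=\Gamma+Z$. The process $\Gamma$ is adapted, with right-continuous paths of finite variation in $\cS$. The process $Z$ is a c\`adl\`ag local martingale, starting at zero, in a separable Hilbert space $G$ that is continuously embedded in $\cS$. There are constants $\mu_B,c_B>0$ such that, almost surely,
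\[
\mu_B\|z\|^2\le\la B(t)z,z\ra\le c_B\|z\|^2\qquad\text{for all }t\in[0,T],\ z\in V_B .
\]
\end{assumptionB}

We normalize so that $\|S\|\le|S|_G$, and write $|\Gamma|(t)$ for the variation of $\Gamma$ on $[0,t]$. Let $y\otimes z\in G$ represent the functional $S\mapsto\la Sy,z\ra$; then $|y\otimes z|_G\le\|y\|\|z\|$. For adapted, left-continuous $y,z$ with right limits, put
\[
\int_0^t\la dB\,y,z\ra=\int_0^t\la d\Gamma\,y,z\ra+\int_0^t(y\otimes z,dZ)_G .
\]
All integrals are over $(0,t]$, and the first one on the right is a Stieltjes integral. The sum is the limit in probability of Riemann sums, so it does not depend on the decomposition of $B$.

By moving the compensated large jumps of $Z$ into $\Gamma$, we can arrange that $Z$ has bounded jumps. Since $B$ is bounded, $\Gamma$ then has bounded jumps too, and $Z$, $[Z]$ and $|\Gamma|$ are locally bounded. For any decomposition in which $|\Gamma|+[Z]$ is locally integrable, let $Q$ be the compensator of $t+|\Gamma|(t)+[Z](t)$. Thus $Q$ is predictable, increasing and locally bounded, and
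\begin{equation}\label{eq:Q}
\E\int_0^T\phi\,\big(ds+d|\Gamma|+d[Z]\big)=\E\int_0^T\phi\,dQ\qquad\text{for all predictable }\phi\ge0 .
\end{equation}
The energy norm on $\cH$ is $\|(z,w)\|_t^2=\la B(t)z,z\ra+|w|^2$, with inner product $(\cdot,\cdot)_t$.

\begin{assumptionAC}
For $w\in V_A$ and $z\in V_B$, the processes $A(\cdot)w$ and $C(\cdot,z,w)$ are progressively measurable with values in $V_A^*$ and $l^2(H)$, respectively. There are $c_A,\mu_A>0$ and $\lambda\ge0$ such that, almost surely and at all times, $A$ is hemicontinuous and
\begin{gather}
\|Aw\|_{V_A^*}\le c_A(1+\|w\|_{V_A})^{p-1},\notag\\
2\la Aw-Aw',w-w'\ra+\lambda\big(|w-w'|^2+\|z-z'\|^2\big)\ge|C(z,w)-C(z',w')|^2,\label{eq:mon}\\
2\la Aw,w\ra+\lambda\big(1+|w|^2+\|z\|^2\big)\ge\mu_A\|w\|_{V_A}^p+|C(z,w)|^2\label{eq:coer}
\end{gather}
for all $w,w'\in V_A$ and $z,z'\in V_B$.
\end{assumptionAC}

These are the structural conditions of~\cite{ES}. They imply that $A$ is demicontinuous, that $C$ is continuous, and that
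\begin{equation}\label{eq:Cb}
|C(z,w)|^2\le c\big(1+\|z\|^2+|w|^2+\|w\|_{V_A}^p\big).
\end{equation}

\begin{example}
On a smooth bounded domain $\mathcal D\subset\R^d$, consider the Dirichlet problem for
\[
\ddot u+|\dot u|^{p-2}\dot u-\operatorname{div}(b\nabla u)=f+\beta|\dot u|^{p/2-1}\dot u\,\dot W_1,
\qquad p>2,\quad \beta^2\le 8(p-1)/p^2 .
\]
Let $b$ be a semimartingale in $H^s(\mathcal D)$, $s>d/2$, that stays between two positive constants. Take $H=L^2$, $V_A=L^p$ and $V_B=H_0^1$, and let $G$ be the image of $H^s$ under $b\mapsto-\operatorname{div}(b\nabla\cdot)$. All assumptions hold. Indeed, \eqref{eq:mon} follows from $(\psi(x)-\psi(y))^2\le(x-y)\int_y^x(\psi')^2$ with $\psi(x)=|x|^{p/2-1}x$, and \eqref{eq:coer} follows from $\beta^2<2$. Here $V_A$ never embeds in $V_B$. If $d\ge3$ and $p>2d/(d-2)$, the opposite embedding fails as well.
\end{example}

Throughout, $X_0=(u_0,v_0)$ is an $\F_0$-measurable $\cH$-valued random variable, and $f$ is progressively measurable with paths in $L^q(0,T;V_A^*)$.

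\begin{definition}[Solution]
A solution of \eqref{eq:main} is an adapted process $X=(u,v)$ such that, almost surely, $X\in C([0,T];\cH)$, $v\in L^p(0,T;V_A)$, and the two equations in \eqref{eq:main} hold for all $t$, in $H$ and in $V^*$ respectively.
\end{definition}

\begin{theorem}[It\^o formula]\label{thm:ito}
Let Assumptions V and B hold, and let $M$ be a continuous $H$-valued local martingale with $M(0)=0$. Let $v$ and $a$ be progressively measurable with paths in $L^p(0,T;V_A)$ and $L^q(0,T;V_A^*)$, and put $u=u_0+\int_0^\cdot v\,ds$. Suppose that $X=(u,v)$ has paths in $L^\infty(0,T;\cH)$ and that, almost everywhere in $\Omega_T$,
\[
v(t)=v_0-\int_0^t(a+Bu)\,ds+M(t)\quad\text{in }V^* .
\]
Then $X$ agrees almost everywhere with an adapted continuous $\cH$-valued process. For this version, almost surely and for all $t$,
\begin{equation}\label{eq:ito}
\|X(t)\|_t^2=\|X_0\|_0^2-2\int_0^t\la a,v\ra\,ds+2\int_0^t(v,dM)+[M](t)+\int_0^t\la dB\,u,u\ra .
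\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:uniq}
Under Assumptions V, B and AC, any two solutions of \eqref{eq:main} are indistinguishable.
\end{theorem}

Let $m_\ell,r_\ell,N_\ell\to\infty$ in any manner, with $\lambda\tau_\ell<1$ for $\tau_\ell=T/N_\ell$. Let $X^n=(u^n,v^n)$ solve \eqref{eq:scheme} with these parameters and with an $\F_0$-measurable initial value $X^0_\ell=(u^0_\ell,v^0_\ell)$. Define $X_\ell=(u_\ell,v_\ell)$ by $X_\ell(0)=X_\ell^0$ and $X_\ell=X^n$ on $(t_{n-1},t_n]$. Our main result is the following.

\begin{theorem}[Existence and uniform convergence]\label{thm:main}
Let Assumptions V, B and AC hold.

\emph{(a)} Problem \eqref{eq:main} has a solution $X$. If $X^0_\ell\to X_0$ in $\cH$ in probability, then
\[
\sup_{t\le T}\|X_\ell(t)-X(t)\|\to0\quad\text{in probability.}
\]

\emph{(b)} Suppose also that $Q(T)$ is bounded by a constant, that $f\in L^q(\Omega_T;V_A^*)$ and that $X_\ell^0\to X_0$ in $L^2(\Omega;\cH)$. Then $\E\sup_t\|X(t)\|^2<\infty$, $v_\ell\wto v$ in $L^p(\Omega_T;V_A)$, and
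\[
\E\sup_{t\le T}\Big(\|u_\ell(t)-u(t)\|^2+|v_\ell(t)-v(t)|^2\Big)\to0 .
\]
\end{theorem}

If $B$ does not depend on time, then $Q(t)=t$. Hence part (b) contains the main theorem of~\cite{ES}, and it strengthens the conclusion even under the hypotheses made there.

Assumption V is necessary if \eqref{eq:main} is to be solvable for every $v_0\in H$. Indeed, for any solution, $(u(t)-u_0)/t$ lies in $V$ and tends to $v_0$ in $H$ as $t\downarrow0$. The next theorem shows that Assumption B is sharp for scalar coefficients.

\begin{theorem}[Necessity of the semimartingale property]\label{thm:sharp}
Let $V_A=H=L^2(0,\pi;\mathbb C^2)$ and $V_B=H^1_0(0,\pi;\mathbb C^2)$, regarded as real spaces, with $\|z\|=|\partial_xz|$. Let $b$ be an adapted c\`adl\`ag process with values in a compact subset of $(0,\infty)$, put $B_b(t)=\operatorname{diag}(-\partial_x^2,-b(t)\partial_x^2)$, and let $\eta>0$. The following are equivalent.

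\emph{(i)} The process $b$ is a semimartingale.

\emph{(ii)} The equation $\ddot u+(B_b+\Gamma)u=0$ has a solution for every deterministic $X_0\in\cH$ and every adapted, right-continuous, $\cS$-valued $\Gamma\ge0$ with $\Gamma(0)=0$ and $|\Gamma|(T)\le\eta$.
\end{theorem}

\begin{remark}
For deterministic $b$, condition (i) means bounded variation. It also holds for $b=2+\tanh W_1$. It fails if $W_1$ is replaced by a fractional Brownian motion of Hurst index greater than $1/2$, although the paths are then smoother. We do not determine how far the condition that $Z$ take values in a Hilbert space of operators can be relaxed.
\end{remark}

\section{The It\^o formula for the energy}\label{sec:ito}

Although $v$ need not take values in $V_B$, its time averages do. As in the deterministic theory~\cite{LS}, we therefore regularize in time. We use exponential averages over the future and their conditional expectations, a device known from Meyer's approximate Laplacians~\cite{DM} and from Kurtz~\cite{Ku}. These averages satisfy an elliptic equation, which controls their conditional variance.

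Under the hypotheses of Theorem~\ref{thm:ito}, $u$ is continuous in $H$, and the equation defines a version of $v$ that is continuous in $V^*$. Since $X$ is essentially bounded and $V$ is dense in $H$, this version of $X$ is adapted and weakly continuous in $\cH$. We put $\F_t=\F_T$ for $t>T$.

A \emph{bounded system} consists of processes $X,a,M,\Gamma,Z$ of the above kinds on $[0,\infty)$, with $X$ weakly continuous, and of an adapted continuous $\cH$-valued process $F=(F_1,F_2)$ of finite variation, such that the following hold.
\begin{itemize}
\item[(S1)] For all $t$, $u(t)=u_0+\int_0^tv\,ds+F_1(t)$ and $v(t)=v_0-\int_0^t(a+Bu)\,ds+M(t)+F_2(t)$.
\item[(S2)] The processes $X$, $M$, $Z$ and
\[
P(t)=\int_0^t\big(\|v\|_{V_A}^p+\|a\|_{V_A^*}^q\big)ds+\big([M]+|F|+|\Gamma|+[Z]\big)(t)
\]
are bounded by a constant. Here $|F|$ is the variation of $F$.
\item[(S3)] After some deterministic time, $X$ vanishes and $P$ is constant.
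\end{itemize}
In this section, constants may depend on the bound in (S2).

\begin{lemma}\label{lem:ext}
Processes satisfying (S1) and (S2) up to a bounded stopping time $\sigma$ can be continued from $[0,\sigma]$ to a bounded system.
\end{lemma}
\begin{proof}
Stop $M,\Gamma,Z$ at $\sigma$, and put $a=0$ afterwards. If $V_0\subset V$ is a countable additive subgroup that is dense in $H$, then $B(\sigma)^{-1}V_0\times V_0$ is dense in $\cH$. Hence $X(\sigma)=\sum_{j\ge1}(y_j,w_j)$ with $\F_\sigma$-measurable terms such that $\|(y_j,w_j)\|\le c2^{-j}$, $w_j\in V$ and $B(\sigma)y_j\in H$. Define
\[
X(\sigma+s)=\sum_j\max(1-s/h_j,0)\,(y_j,w_j),\qquad h_j=2^{-j}\big(1+\|w_j\|_V+|B(\sigma)y_j|\big)^{-p}.
\]
On $[\sigma,\infty)$, the variation of $X$ is bounded by a constant. So are the norms of $v$ in $L^p(V_A)\cap L^1(V_B)$ and of $Bu$ in $L^1(H)$. Thus (S1) defines a continuation of $F$ with bounded variation. Finally, $X=0$ after $\sigma+1$.
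\end{proof}

Consider a bounded system. For $\eps>0$ and a process $y$, write
\[
y^+(t)=\frac1\eps\int_t^\infty e^{-(s-t)/\eps}y(s)\,ds,\quad \delta y=y^+-y,\quad \bar y(t)=\E_ty^+(t),\quad \tilde y=y^+-\bar y .
\]
We take the c\`adl\`ag version of $\bar y$. We have $\eps(y^+)'=\delta y$, and $y\mapsto y^+$ is a contraction on $L^1(0,\infty)$ and $L^2(0,\infty)$. By (S1),
\begin{equation}\label{eq:ell}
\delta u=\eps v^++\delta F_1,\qquad \delta v+\eps(Bu)^+=-\eps a^++\delta M+\delta F_2 .
\end{equation}
In particular $v^+\in V$. Likewise $\tilde u=\eps\tilde v+\tilde F_1$, so $\tilde v\in V$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\eps\big(\|v^+\|_{V_A}^p+\|a^+\|_{V_A^*}^q\big)\le\delta P .
\end{equation}

\begin{lemma}\label{lem:var}
Almost surely, $X^+(t)\to X(t)$ in $\cH$ for every $t$ as $\eps\to0$. Moreover, at each time $t$,
\begin{equation}\label{eq:var}
\E_t\big(\|\tilde X\|^2+\|\delta B\|^2+|\delta Z|_G^2+|\delta M|^2\big)\le c\,\E_t\delta P .
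\end{equation}
\end{lemma}
\begin{proof}
Put $R=(Bu)^+-Bu^+$. Since $u$ is bounded,
\begin{equation}\label{eq:R}
\|R(t)\|^2+\|\delta B(t)\|^2\le\frac c\eps\int_t^\infty e^{-(s-t)/\eps}\|B(s)-B(t)\|^2\,ds .
\end{equation}
Testing the second equation in \eqref{eq:ell} with $v^+$ and using the first gives
\[
(\delta X,X^+)_t=-\la R,\delta u\ra+\la(Bu)^+,\delta F_1\ra-\eps\la a^+,v^+\ra+(\delta M+\delta F_2,v^+).
\]
The right-hand side tends to zero by \eqref{eq:jensen}, \eqref{eq:R} and right-continuity. Weak continuity gives $(\delta X,X)_t\to0$. Subtracting, we obtain $\|\delta X(t)\|_t\to0$.

For $s\ge t$ we have $\E_t|Z(s)-Z(t)|_G^2=\E_t([Z](s)-[Z](t))$, and similarly for $M$. The squared increments of $\Gamma$ and $F$ are at most $c(P(s)-P(t))$. Together with \eqref{eq:R}, this bounds the conditional second moments of $R$, $\delta B$, $\delta Z$, $\delta M$, $\delta F$ and $\tilde F$ by $c\,\E_t\delta P$.

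Now test \eqref{eq:ell} with $\tilde v$. Since $\tilde u,\tilde v,\tilde F_1$ have conditional mean zero,
\[
\E_t\big[|\tilde v|^2+\la B\tilde u+R,\tilde u-\tilde F_1\ra\big]=\E_t\big[-\eps\la a^+,\tilde v\ra+(\delta M+\delta F_2,\tilde v)\big].
\]
Also $\E_t\|\tilde v\|_{V_A}^p\le2^p\,\E_t\|v^+\|_{V_A}^p$. The bound for $\tilde X$ follows from \eqref{eq:jensen}, the positivity of $B$ and Young's inequality.
\end{proof}

Put $\En(t)=\|X(t)\|_t^2$ and $\En_\eps=|v^+|^2+\la B^+u^+,u^+\ra$. By Lemma~\ref{lem:var}, $\En_\eps\to\En$ boundedly and at all times. The bounded function $y=(Bu)^+-B^+u^+$ solves $\eps y'=y-\delta B\,\delta u$. Therefore
\[
(Bu)^+-B^+u^+=(\delta B\,\delta u)^+ .
\]
Differentiating $\En_\eps$, and using this identity, \eqref{eq:ell} and $\delta u=\tilde u+(\bar u-u)$, we obtain
\begin{equation}\label{eq:der}
\eps\En_\eps'=-2\eps\la a^+,v^+\ra+I_1+I_2-2I_3+I_4,
\end{equation}
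where
\begin{align*}
I_1&=2(\delta M,\bar v)+2(\delta M,\tilde v),\\
I_2&=\la\delta B\,\bar u,\bar u\ra+\la\delta B(u^++\bar u),\tilde u\ra,\\
I_3&=\la(\delta B\,\delta u)^+,\tilde u\ra+\la(\delta B\,\tilde u)^+,\bar u-u\ra+\la(\delta B(\bar u-u))^+,\bar u-u\ra,\\
I_4&=2\la(Bu)^+,\delta F_1\ra+2(\delta F_2,v^+),\qquad |I_4|\le c\,\delta|F| .
\end{align*}

\begin{lemma}\label{lem:cont}
In a bounded system, $X$ has continuous paths in $\cH$.
\end{lemma}
\begin{proof}
In the first terms of $I_1$ and $I_2$ and in the last term of $I_3$, the contributions of $M$ and $Z$ have conditional mean zero. Moreover, $\|\delta\Gamma\|\le\delta P$. Estimating the other terms by \eqref{eq:jensen} and \eqref{eq:var}, we find
\[
|\E_t\En_\eps'(t)|\le\frac c\eps\,\E_t\big(\delta P+(\delta P)^+\big)(t)=c\,\E_t(P^++P^{++})'(t).
\]
Integrate between bounded stopping times $\rho\le\rho'$ and let $\eps\to0$. This gives
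\begin{equation}\label{eq:quasi}
\big|\E\big(\En(\rho')-\En(\rho)\big)\big|\le c\,\E\big(P(\rho')-P(\rho)\big).
\end{equation}
A bounded optional process $Y$ is c\`adl\`ag if $\E Y(\rho_n)$ converges for every uniformly bounded monotone sequence of stopping times, with limit $\E Y(\lim\rho_n)$ when the sequence decreases~\cite[VI.48]{DM}. Hence $\En$ is c\`adl\`ag. Since $X$ is weakly continuous and $B$ is c\`adl\`ag in norm, $X$ is right-continuous in $\cH$. For the same reasons,
\[
D(t):=\En(t-)-\|X(t)\|_{t-}^2=\lim_{s\uparrow t}\|X(s)-X(t)\|_{t-}^2 ,
\]
where $\|\cdot\|_{t-}$ is formed with $B(t-)$. The process $D\ge0$ is predictable. By the predictable section theorem, it remains to show $\E D(\gamma)=0$ for every bounded predictable time $\gamma>0$.

Replace $\Gamma$ and $Z$ on $[\gamma,\infty)$ by $\Gamma(\gamma-)$ and $Z(\gamma-)$. Then $Z$ is still a martingale, because $\gamma$ is predictable, and (S1) still holds on $[0,\gamma]$. Continue these processes by Lemma~\ref{lem:ext}. In the new system, $P$ is continuous at $\gamma$, while the energy jumps by $-D(\gamma)$. Apply \eqref{eq:quasi} to it with $\rho'=\gamma$ and with $\rho$ running through a sequence that announces $\gamma$. We obtain $\E D(\gamma)=0$.
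\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ito}]
Multiplying $X,a,M$ by $1_{\{\|X_0\|\le k\}}$, we may assume that $X_0$ is bounded. Choose a decomposition of $B$ with bounded jumps. There are stopping times $\sigma\le T$, with $\P(\sigma=T)$ arbitrarily close to one, up to which (S1) and (S2) hold with $F=0$. The bound on $X(\sigma)$ follows here from weak continuity. By Lemmas~\ref{lem:ext} and~\ref{lem:cont}, $X$ is continuous.

Both sides of \eqref{eq:ito} are c\`adl\`ag. It thus suffices to prove \eqref{eq:ito} for the continued system, for fixed $t$, on $\{t\le\sigma\}$. We divide \eqref{eq:der} by $\eps$, integrate over $(0,t)$ and take limits in probability. We use three facts.

First, by continuity of $X$ and Doob's inequality applied to $\E_s\sup\|\delta X\|$,
\[
\eta_\eps:=\sup\big(\|\delta X\|+\|\bar X-X\|\big)\to0 .
\]
Note that $\|\tilde X\|\le\eta_\eps$. By \eqref{eq:var}, the variables
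\[
\Theta_\eps:=\frac1\eps\int_0^\infty\big(\|\tilde X\|^2+\|\delta B\|^2+|\delta Z|_G^2+|\delta M|^2\big)ds
\]
are bounded in $L^1(\Omega)$. Hence $\eta_\eps\Theta_\eps\to0$.

Second, let $\phi^\flat(s)=\eps^{-1}\int_0^se^{-(s-s')/\eps}\phi(s')\,ds'$ be the adjoint average. It is adapted if $\phi$ is progressively measurable. For bounded $\phi$ of this kind and $L\in\{M,Z\}$, integration by parts gives
\[
\frac1\eps\int_0^\infty(\phi,\delta L)\,ds=\int_0^\infty(\phi^\flat,dL).
\]
If $\phi$ is continuous, then $(1_{[0,t]}\phi)^\flat\to1_{(0,t]}\phi$ everywhere. Further, $\eps^{-1}\delta\Gamma\,ds=d\Gamma^+$, where $\Gamma^+\to\Gamma$ everywhere and the variation of $\Gamma^+$ is at most $|\Gamma|(\infty)$. We use It\^o's isometry for $M$ and $Z$, and uniform approximation of $u$ by step functions for $\Gamma$. This gives
\begin{equation}\label{eq:f1}
\frac1\eps\int_0^t(\delta M,v)\,ds\to\int_0^t(v,dM),\qquad
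\frac1\eps\int_0^t\la\delta B\,u,u\ra\,ds\to\int_0^t\la dB\,u,u\ra .
\end{equation}
The first limit also holds with $M$ in place of $v$. In the same way,
\begin{equation}\label{eq:f2}
\frac1\eps\int_0^\infty\big[(\delta M,x_\eps)+\la\delta B\,y_\eps,z_\eps\ra\big]ds\to0
\end{equation}
for uniformly bounded, progressively measurable $x_\eps,y_\eps,z_\eps$ with $\sup(|x_\eps|+\|y_\eps\|)\to0$.

Third, we claim that
\begin{equation}\label{eq:f3}
\frac1\eps\int_0^\infty\big[\,|(\delta M,\tilde v-\delta M)|+|\la\delta Z\,u,\tilde u\ra|\,\big]ds\to0 .
\end{equation}
Let $y$ be real, adapted and continuous, with total variation bounded by a constant. Then
\[
\frac1\eps\E\int_0^\infty\tilde y^2\,ds\le\frac1\eps\E\int_0^\infty(\delta y)^2\,ds\le c\,\E\sup|\delta y|\to0 .
\]
This applies to $y=(u,h)$ with $h\in H$ and to $y=(v-M,z)$ with $z\in V$. Note that $\tilde M=\delta M$. The family $\eps^{-1/2}(\tilde u,\tilde v-\delta M)$ is bounded in $L^2((0,\infty)\times\Omega;\cH)$. By density, its image under any fixed continuous linear functional on $\cH$ tends to zero in $L^2$.

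Thus \eqref{eq:f3} holds when $M$, $Z$ and $u$, in the first arguments of the pairings, are replaced by finite dimensional orthogonal projections $\Pi M$, $\Pi Z$ and $\Pi u$. As the projections increase to the identity, the error of this replacement tends to zero in probability, uniformly in $\eps$. Indeed, $\Theta_\eps$ is bounded in $L^1$, $\sup\|u-\Pi u\|\to0$, and
\[
\frac1\eps\E\int_0^\infty|\delta(L-\Pi L)|^2ds\le\E|(L-\Pi L)(\infty)|^2\to0,\qquad L\in\{M,Z\}.
\]
This proves \eqref{eq:f3}.

We now treat the terms of \eqref{eq:der}. Pathwise, $a^+\to a$ in $L^q(V_A^*)$ and $v^+\to v$ in $L^p(V_A)$. Next,
\[
\frac2\eps\int_0^t|\delta M|^2ds=|M^+(t)|^2-|M^+(0)|^2-\frac2\eps\int_0^t(\delta M,M)\,ds\to[M](t).
\]
So \eqref{eq:f1}--\eqref{eq:f3} show that $I_1$ contributes $2\int_0^t(v,dM)+[M](t)$.

By \eqref{eq:f1} and \eqref{eq:f2}, the first term of $I_2$ contributes $\int_0^t\la dB\,u,u\ra$. In its second term, replacing $u^++\bar u$ by $2u$ costs at most $c\eta_\eps\Theta_\eps$. What remains tends to zero: the part with $\Gamma$ is at most $c\eta_\eps$, and the part with $Z$ is covered by \eqref{eq:f3}.

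The first two terms of $I_3$ contribute at most $c\eta_\eps\Theta_\eps$. The third is of the form \eqref{eq:f2} with $y_\eps=\bar u-u$ and $z_\eps=(1_{[0,t]}y_\eps)^\flat$. Finally, $I_4$ contributes at most $c|F|^+(t)$, which tends to zero on $\{t\le\sigma\}$. This proves \eqref{eq:ito}.
\end{proof}

\section{Full discretization: solvability and a priori estimates}\label{sec:disc}

\begin{theorem}[Solvability of the scheme]
If $\lambda\tau<1$, then \eqref{eq:scheme} has a pathwise unique solution, and $X^n$ is $\F_{t_n}$-measurable.
\end{theorem}
\begin{proof}
The map $w\mapsto w+\int_{t_{n-1}}^{t_n}A(s)w\,ds+\tau^2B(t_n)w$ from $V_m$ to its dual is continuous. It is strongly monotone by \eqref{eq:mon}, hence bijective. So $v^n$ is the unique zero of a function that is continuous in $w$ and $\F_{t_n}$-measurable for fixed $w$. Such a zero is $\F_{t_n}$-measurable, see~\cite[Lemma~3.2]{ES}.
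\end{proof}

From here until the proof of part (a) at the end of Section~\ref{sec:conv}, the hypotheses of Theorem~\ref{thm:main}(b) are in force. We write $\tau=\tau_\ell$, $a_\ell=Av_\ell$ and $d_\ell=C(u_\ell,v_\ell)$. On $(t_{n-1},t_n]$, let $B_\ell=B(t_n)$, and let $g_\ell$ be $g^{n-1}$ with the components $j>r_\ell$ set to zero. Put $M_\ell=\int_0^\cdot g_\ell\,dW$, and let $\theta(t)$ be the last grid point in $[0,t]$. The process
\[
\hat X_\ell(t)=(\hat u_\ell,\hat v_\ell)(t):=X_\ell(\theta(t))+\big(0,M_\ell(t)-M_\ell(\theta(t))\big)
\]
is adapted and c\`adl\`ag, and $\hat X_\ell(t_n)=X^n$. The scheme says that, for $z\in V_{m_\ell}$,
\begin{equation}\label{eq:int}
\begin{split}
\hat u_\ell(t)&=u_\ell^0+\int_0^{\theta(t)}v_\ell\,ds,\\
(\hat v_\ell(t),z)&=(v_\ell^0+M_\ell(t),z)+\int_0^{\theta(t)}\la f-a_\ell-B_\ell u_\ell,z\ra\,ds .
\end{split}
\end{equation}
By Jensen's inequality,
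\begin{equation}\label{eq:gd}
\int_0^t|g_\ell|^2\,ds\le\int_0^{\theta(t)}|d_\ell|^2\,ds .
\end{equation}
For a continuous $\cH$-valued process $U$, a shift by one step gives
\begin{equation}\label{eq:shift}
\int_0^{\theta(t)}\|X_\ell-U\|^2ds\le3\int_0^t\|\hat X_\ell-U\|^2ds+\zeta_\ell(U),
\end{equation}
where
\[
\zeta_\ell(U)=3\int_0^T|M_\ell-M_\ell\circ\theta|^2ds+3\int_\tau^T\|U(s)-U(s-\tau)\|^2ds+2\tau\big(\sup\|\hat X_\ell\|^2+\sup\|U\|^2\big).
\]
The first integral in $\zeta_\ell(U)$ has expectation at most $\tau\E\int_0^T|d_\ell|^2ds$.

Let $\cT$ be the set of predictable times with values in $(0,T]\cup\{\infty\}$. We put $y(\infty-)=y(T)$, and all time integrals are restricted to $(0,T]$. A uniformly integrable martingale $Y$ starting at zero satisfies $\E Y(\gamma-)=0$ for $\gamma\in\cT$. We need a form of Gronwall's lemma, obtained by the usual time change.

\begin{lemma}\label{lem:gron}
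Let $Q$ be bounded, predictable, increasing and c\`adl\`ag, with $Q(0)=0$. Let $y_\ell\ge0$ be c\`adl\`ag processes with $\sup_\ell\E\sup_ty_\ell(t)<\infty$. Suppose that, for some $\alpha\ge0$ and all $\gamma\in\cT$,
\[
\limsup_\ell\Big(\E y_\ell(\gamma-)-c\,\E\int_{(0,\gamma)}y_\ell(s-)\,dQ\Big)\le\alpha .
\]
Then $\limsup_\ell\E\big(y_\ell(\gamma-)+\int_0^Ty_\ell(s-)\,dQ\big)\le c'\alpha$ for all $\gamma\in\cT$, where $c'$ depends only on $c$ and on the bound for $Q$.
\end{lemma}
\begin{proof}
For $x>0$, the time $\gamma_x=\inf\{t:Q(t)\ge x\}$ belongs to $\cT$, and
\begin{equation}\label{eq:tc}
\int_0^T\phi\,dQ=\int_0^{Q(T)}\phi(\gamma_x)\,dx .
\end{equation}
Hence $\int_{(0,\gamma_x)}y_\ell(s-)\,dQ\le\int_0^xy_\ell(\gamma_{x'}-)\,dx'$. By Fatou's lemma, the bounded function $h(x)=\limsup_\ell\E y_\ell(\gamma_x-)$ satisfies $h(x)\le\alpha+c\int_0^xh$. So $h(x)\le\alpha e^{cx}$. Since $\gamma_x=\infty$ for large $x$, this bounds the integral. The hypothesis then bounds $\E y_\ell(\gamma-)$.
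\end{proof}

For a single process, we apply the lemma to a constant sequence.

\begin{theorem}[Discrete a priori estimates]\label{thm:apriori}
The process
\[
Y_\ell(t)=2\int_0^t(\hat v_\ell,dM_\ell)+\int_0^t\big(\hat u_\ell(s-)\otimes\hat u_\ell(s-),dZ\big)_G
\]
is a uniformly integrable martingale, and
\begin{equation}\label{eq:de}
\begin{split}
\|\hat X_\ell(t)\|_t^2\le{}&\|X_\ell^0\|_0^2+\int_0^{\theta(t)}\big[2\la f-a_\ell,v_\ell\ra+|d_\ell|^2\big]ds\\
&+\int_0^t\la d\Gamma\,\hat u_\ell(s-),\hat u_\ell(s-)\ra+Y_\ell(t).
\end{split}
\end{equation}
For all sufficiently large $\ell$,
\begin{equation}\label{eq:ap}
\E\sup_t\|\hat X_\ell(t)\|^2+\E\int_0^T\big(\|v_\ell\|_{V_A}^p+\|a_\ell\|_{V_A^*}^q+|d_\ell|^2+|g_\ell|^2\big)ds\le c .
\end{equation}
\end{theorem}
\begin{proof}
Test \eqref{eq:scheme} with $v^n$, and use $2(x-y,x)\ge|x|^2-|y|^2$ in $H$ and for the form $B(t_n)$. This gives
\begin{equation}\label{eq:step}
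\|X^n\|_{t_n}^2\le\|\hat X_\ell(t_n-)\|_{t_n}^2+2\int_{t_{n-1}}^{t_n}\la f-a_\ell,v_\ell\ra\,ds .
\end{equation}
Between grid points, $\hat u_\ell$ is constant and $d\hat v_\ell=dM_\ell$. It\^o's formula in $H$, together with \eqref{eq:step} and \eqref{eq:gd}, yields \eqref{eq:de}.

Let $S_\ell=1+\E\sup\|\hat X_\ell\|^2+\E\int_0^T\|v_\ell\|_{V_A}^pds$. Induction over $n$, using \eqref{eq:step}, \eqref{eq:coer} with $z=0$, $\lambda\tau<1$ and \eqref{eq:Cb}, shows that $S_\ell<\infty$. By Davis's inequality and \eqref{eq:Q},
\begin{equation}\label{eq:davis}
\E\sup|Y_\ell|\le c\big(\E\sup\|\hat X_\ell\|^2\big)^{1/2}\Big(\E\int_0^T|g_\ell|^2ds+\E\int_0^T\|\hat u_\ell(s-)\|^2dQ\Big)^{1/2}.
\end{equation}
This is finite, so $Y_\ell$ is a uniformly integrable martingale. By \eqref{eq:coer} and Young's inequality,
\begin{equation}\label{eq:young}
2\la f-a_\ell,v_\ell\ra+|d_\ell|^2\le-\tfrac12\mu_A\|v_\ell\|_{V_A}^p+c\big(1+\|f\|_{V_A^*}^q+\|X_\ell\|^2\big).
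\end{equation}
Insert this in \eqref{eq:de}, and use \eqref{eq:Q} and \eqref{eq:shift} with $U=0$. For $\gamma\in\cT$ we get
\[
\E\|\hat X_\ell(\gamma-)\|^2+\E\int_0^{\theta(\gamma-)}\|v_\ell\|_{V_A}^pds\le c(1+\tau S_\ell)+c\,\E\int_{(0,\gamma)}\|\hat X_\ell(s-)\|^2dQ .
\]
By Lemma~\ref{lem:gron}, the right-hand side is at most $c(1+\tau S_\ell)$, also for $\gamma=\infty$. By \eqref{eq:Cb}, \eqref{eq:gd} and \eqref{eq:shift}, the same bound holds for the expression in the last parentheses of \eqref{eq:davis}. Taking the supremum in \eqref{eq:de} now gives $S_\ell\le c(1+\tau S_\ell)$. Hence $S_\ell\le c$ for large $\ell$, and the growth bounds give \eqref{eq:ap}.
\end{proof}

\section{Weak limits}\label{sec:weak}

\begin{lemma}\label{lem:weak}
Every subsequence has a further subsequence, not relabelled, along which
\begin{gather*}
X_\ell\wto X=(u,v)\ \text{in }L^2(\Omega_T;\cH),\qquad v_\ell\wto v\ \text{in }L^p(\Omega_T;V_A),\\
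a_\ell\wto a\ \text{in }L^q(\Omega_T;V_A^*),\qquad d_\ell\wto g\ \text{ and }\ g_\ell\wto g\ \text{in }L^2(\Omega_T;l^2(H)).
\end{gather*}
The limits are progressively measurable, and $X$ has a continuous version with $\E\sup\|X\|^2<\infty$. It satisfies \eqref{eq:main} with $a$ and $g$ in place of $Av$ and $C(u,v)$. With $M=\int_0^\cdot g\,dW$,
\begin{equation}\label{eq:ce}
\|X(t)\|_t^2=\|X_0\|_0^2+\int_0^t\big[2\la f-a,v\ra+|g|^2\big]ds+\int_0^t\la d\Gamma\,u,u\ra+Y(t),
\end{equation}
where $Y=2\int_0^\cdot(v,dM)+\int_0^\cdot(u\otimes u,dZ)_G$ is a uniformly integrable martingale. Finally, for every $\gamma\in\cT$,
\begin{equation}\label{eq:wg}
\hat X_\ell(\gamma-)\wto X(\gamma\wedge T)\ \text{in }L^2(\Omega;\cH),\qquad
\E\int_{(0,\gamma)}\la d\Gamma\,u,\hat u_\ell(s-)-u\ra\to0 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:ap} and reflexivity, $X_\ell$, $v_\ell$, $a_\ell$ and $d_\ell$ have weak limits along a subsequence. Delaying by $\tau$, averaging over the grid intervals and discarding the components $j>r_\ell$ do not change these limits. Indeed, the adjoints of these operations converge strongly to the identity. Hence $g_\ell\wto g$. Also $\hat X_\ell\wto X$, since $\hat X_\ell-X_\ell(\cdot-\tau)\to0$ in $L^2$. The delayed processes are progressively measurable, and so are their limits.

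The functional $X\mapsto\E\operatorname{ess\,sup}_t\|X(t)\|^2$ is convex and lower semicontinuous on $L^2(\Omega_T;\cH)$. It is therefore finite at the limit. By right-continuity, $B_\ell z\to Bz$ boundedly for $z\in V_B$. Time integration and stochastic integration are bounded linear maps, so we may pass to the weak limit in \eqref{eq:int} for $z\in\bigcup_mV_m$. The result extends to $z\in V$ by density. Theorem~\ref{thm:ito}, applied with $a-f$, gives the continuous version and \eqref{eq:ce}. The argument for \eqref{eq:davis} applies to $Y$ as well.

For $\gamma\in\cT$ we have $M_\ell(\gamma\wedge T)\wto M(\gamma\wedge T)$ in $L^2(\Omega;H)$ and $\theta(\gamma-)\to\gamma\wedge T$. Evaluate \eqref{eq:int} at $\gamma-$, multiply by a bounded random variable and take expectations. With \eqref{eq:ap} and density, this gives the first limit in \eqref{eq:wg}. By \eqref{eq:tc} and dominated convergence, it follows that $\hat u_\ell(\cdot-)\wto u$ in $L^2(dQ\,d\P;V_B)$. By \eqref{eq:Q}, the functional $y\mapsto\E\int_{(0,\gamma)}\la d\Gamma\,u,y\ra$ is bounded in that norm on adapted, left-continuous processes with right limits. The second limit follows.
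\end{proof}

\section{Identification of the limits. Proof of uniform convergence and existence}\label{sec:conv}

We work along the subsequence of Lemma~\ref{lem:weak}. Put
\[
\Psi_\ell=2\la a_\ell-a,v_\ell-v\ra-|d_\ell-g|^2 .
\]
Subtracting \eqref{eq:ce} from \eqref{eq:de} and expanding around the limits, we obtain
\begin{equation}\label{eq:err}
\|\hat X_\ell(t)-X(t)\|_t^2+\int_0^{\theta(t)}\Psi_\ell\,ds\le\int_0^t\|\hat u_\ell(s-)-u\|^2\,d|\Gamma|+(Y_\ell-Y)(t)+R_\ell(t),
\end{equation}
where
\begin{align*}
R_\ell(t)={}&\|X_\ell^0\|_0^2-\|X_0\|_0^2-\int_{\theta(t)}^t\big[2\la f-a,v\ra+|g|^2\big]ds\\
&+2\int_0^{\theta(t)}\big[\la f-a,v_\ell-v\ra-\la a_\ell-a,v\ra+(d_\ell-g,g)\big]ds\\
&+2\int_0^t\la d\Gamma\,u,\hat u_\ell(s-)-u\ra-2\big(\hat X_\ell(t)-X(t),X(t)\big)_t .
\end{align*}
By Lemma~\ref{lem:weak}, $\E R_\ell(\gamma-)\to0$ for every $\gamma\in\cT$. The next lemma adapts the monotonicity argument of~\cite{KR,GM,ES} to predictable times.

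\begin{lemma}\label{lem:minty}
We have $a=Av$ and $g=C(u,v)$, so $X$ solves \eqref{eq:main}. For every $\gamma\in\cT$,
\begin{equation}\label{eq:strong}
\E\|\hat X_\ell(\gamma-)-X(\gamma\wedge T)\|^2+\E\int_0^T\|\hat X_\ell(s-)-X\|^2dQ+\E\int_0^T\|X_\ell-X\|^2ds\to0 .
\end{equation}
\end{lemma}
\begin{proof}
For $w\in L^p(\Omega_T;V_A)\cap L^2(\Omega_T;H)$, put
\[
\Phi(w)=2\la a-Aw,v-w\ra-|g-C(u,w)|^2+\lambda|v-w|^2 .
\]
Apply \eqref{eq:mon} to $(u_\ell,v_\ell)$ and $(u,w)$, and expand around the limits. The terms linear in $a_\ell-a$, $v_\ell-v$ and $d_\ell-g$ vanish in the limit. Therefore
\begin{equation}\label{eq:M}
\liminf_\ell\E\int_0^{\theta(\gamma-)}\big(\Psi_\ell+\lambda\|X_\ell-X\|^2\big)ds+\E\int_0^{\gamma\wedge T}\Phi(w)\,ds\ge0 .
\end{equation}
Take $w=v$, for which $\Phi(v)\le0$, and take expectations in \eqref{eq:err} at $\gamma-$. By \eqref{eq:Q}, \eqref{eq:shift} and $\E\zeta_\ell(X)\to0$, the processes $y_\ell=\|\hat X_\ell-X\|^2$ satisfy the hypothesis of Lemma~\ref{lem:gron} with $\alpha=0$. That lemma and \eqref{eq:shift} prove \eqref{eq:strong}.

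Now \eqref{eq:err} at $t=T$ gives $\limsup_\ell\E\int_0^T\Psi_\ell\,ds\le0$. By \eqref{eq:M} with $\gamma=\infty$, we have $\E\int_0^T\Phi(w)\,ds\ge0$ for all $w$. The choice $w=v$ gives $g=C(u,v)$. Next take $w=v-\eps\bar w$ with $\bar w\in L^\infty(\Omega_T;V_A)$, drop the nonpositive term, divide by $\eps$ and let $\eps\downarrow0$. Hemicontinuity and the growth bound give $\E\int_0^T\la a-Av,\bar w\ra\,ds\ge0$. Hence $a=Av$.
\end{proof}

\begin{lemma}\label{lem:rem}
For $z\in\bigcup_mV_m$, the martingales $\xi_\ell=(M_\ell-M,z)$ satisfy $\E[\xi_\ell](T)^{1/2}\to0$. Moreover, $\E\sup_t|R_\ell(t)|\to0$.
\end{lemma}
\begin{proof}
Call a sequence of processes \emph{negligible} if the expectation of the supremum of its absolute value tends to zero. Put $\alpha_\ell=\int_0^\cdot\la a_\ell-a,z\ra\,ds$. By \eqref{eq:int}, \eqref{eq:ap} and \eqref{eq:strong},
\begin{equation}\label{eq:neg}
(\hat v_\ell-v,z)-\xi_\ell+\alpha_\ell\quad\text{is negligible.}
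\end{equation}
Using \eqref{eq:strong} with $\gamma=t$, we see that $\xi_\ell(t)-\alpha_\ell(t)\to0$ in $L^1(\Omega)$ for each $t$.

Let $\Delta_i$ denote increments along a fixed partition of mesh $h$. H\"older's inequality gives $\sum_i|\Delta_i\alpha_\ell|^2\le(hT)^{1/p}\|\alpha_\ell'\|_{L^q(0,T)}^2$. By Davis's inequality in discrete time,
\[
\limsup_\ell\E|\xi_\ell(T)|\le c\limsup_\ell\E\Big(\sum_i|\Delta_i\xi_\ell|^2\Big)^{1/2}\le c\,h^{1/(2p)} .
\]
Since $h$ is arbitrary, $\xi_\ell(T)\to0$ in $L^1$. Being bounded in $L^2$, it also tends to zero in $L^{3/2}$. By the inequalities of Doob and Davis, $\xi_\ell$ is negligible and $\E[\xi_\ell](T)^{1/2}\to0$. Then $\alpha_\ell(t)\to0$ in $L^1$ for each $t$. The bound on $\alpha_\ell'$ shows that $\alpha_\ell$ is negligible, and by \eqref{eq:neg} so is $(\hat v_\ell-v,z)$.

We have $[\xi_\ell](T)=\sum_j\int_0^T(g_{\ell,j}-g_j,z)^2ds$. For $j\le r_\ell$, the primitives of $g_{\ell,j}$ and $d_{\ell,j}$ differ by at most $c\tau^{1/2}\|d_\ell\|_{L^2(0,T)}$. So $\int_0^\cdot(d_{\ell,j}-g_j,z)\,ds$ is negligible for each $j$. By \eqref{eq:strong} and \eqref{eq:int}, the $H$-norms of $\int_0^\cdot(v_\ell-v)\,ds$ and of $\hat u_\ell-u$ are negligible too.

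We turn to $R_\ell$. Its first line is negligible by the convergence of $X_\ell^0$ and dominated convergence. In its second line, we may approximate the fixed factors $f-a$, $v$ and $g$ in $L^q(\Omega_T;V_A^*)$, $L^p(\Omega_T;V_A)$ and $L^2(\Omega_T;l^2(H))$. By \eqref{eq:ap}, the errors are small uniformly in $\ell$. We use finite sums of functions $1_\Xi1_{(0,s]}z$ with $\Xi\in\F$ and $z\in\bigcup_mV_m$, placed in a single component in the case of $g$. This is possible for $v$ because, as a weak limit of $v_\ell$, it takes values in the closure of $\bigcup_mV_m$ in $V_A$. For such sums, negligibility has just been proved.

The integral against $\Gamma$ is negligible by \eqref{eq:Q} and \eqref{eq:strong}. Finally, the paths of $v$ and $Bu$ have relatively compact ranges in $H$ and $V_B^*$. Their orthogonal projections onto $V_m$ in these spaces therefore converge uniformly in time, in mean square. This reduces the last term of $R_\ell$ to the sequences $\sup|(\hat v_\ell-v,z)|$ and $\sup|(\hat u_\ell-u,z)|$, multiplied by a fixed square integrable variable. These sequences are bounded in $L^2$ and tend to zero in probability, so the products tend to zero in $L^1$.
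\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemma~\ref{lem:minty} and \eqref{eq:mon}, $\Psi_\ell\ge-\lambda\|X_\ell-X\|^2$. Hence \eqref{eq:err}, \eqref{eq:strong} and Lemma~\ref{lem:rem} provide random variables $\rho_\ell\ge0$ with
\begin{equation}\label{eq:last}
0\le\|\hat X_\ell(t)-X(t)\|_t^2\le(Y_\ell-Y)(t)+\rho_\ell\quad\text{for all }t,\qquad \E\rho_\ell\to0 .
\end{equation}
The martingale $Y_\ell-Y$ has mean zero, so $\E|(Y_\ell-Y)(T)|\le2\E\rho_\ell\to0$. By Doob's weak maximal inequality and \eqref{eq:last}, $\sup\|\hat X_\ell-X\|\to0$ in probability.

To obtain convergence in mean square, note that by \eqref{eq:de} and \eqref{eq:young},
\[
\frac{\mu_A}2\int_0^T\|v_\ell\|_{V_A}^pds\le\|X_\ell^0\|_0^2+c\int_0^T\big(1+\|f\|_{V_A^*}^q+\|X_\ell\|^2\big)ds+\int_0^T\|\hat u_\ell(s-)\|^2d|\Gamma|+Y_\ell(T).
\]
The right-hand side converges in $L^1(\Omega)$. By \eqref{eq:Cb} and \eqref{eq:gd}, the variables $\int_0^T|g_\ell|^2ds$ are therefore uniformly integrable. Now
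\begin{align*}
[Y_\ell-Y](T)^{1/2}\le{}&2\sup|\hat v_\ell-v|\Big(\int_0^T|g_\ell|^2ds\Big)^{1/2}+2\Big(\sum_j\int_0^T(g_{\ell,j}-g_j,v)^2ds\Big)^{1/2}\\
&+\sup\|\hat u_\ell+u\|\Big(\int_0^T\|\hat u_\ell(s-)-u\|^2d[Z]\Big)^{1/2}.
\end{align*}
Each term tends to zero in $L^1$. In the first, the supremum is bounded in $L^2$ and tends to zero in probability, while the other factor has a uniformly integrable square. In the second, we approximate $v$ by its projections onto $V_m$ and use Lemma~\ref{lem:rem}, noting that $[\xi_\ell](T)^{1/2}$ is bounded in $L^2$. For the third, we use \eqref{eq:Q} and \eqref{eq:strong}.

Davis's inequality and \eqref{eq:last} give $\E\sup\|\hat X_\ell-X\|^2\to0$. Since $X^n=\hat X_\ell(t_n)$ and $X$ is continuous, the same holds for $X_\ell$. By Theorem~\ref{thm:uniq}, proved below, the limit does not depend on the subsequence. So the whole sequence converges.
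\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose stopping times $\sigma_k\le T$ with $\P(\sigma_k=T)\to1$ such that $Q(\sigma_k)$ and $\int_0^{\sigma_k}\|f\|_{V_A^*}^qds$ are bounded. Stop $B$ at $\sigma_k$, replace $f$ by $1_{[0,\sigma_k]}f$, and project $X_0$ and $X_\ell^0$ onto the ball of radius $k$ in $\cH$. Part (b) applies to these data and gives a solution $X^{(k)}$.

Let $\Omega_k=\{\sigma_k=T,\ \|X_0\|<k\}$, so that $\P(\Omega_k)\to1$. The scheme is solved pathwise, so the original and the modified discrete solutions agree on $\Omega_k\cap\{\|X_\ell^0\|\le k\}$. Hence $1_{\Omega_k}\sup\|X_\ell-X^{(k)}\|\to0$ in probability. It follows that $X^{(k)}=X^{(k')}$ on $\Omega_k\cap\Omega_{k'}$. Thus $X^{(k)}$ converges, uniformly in probability, to an adapted continuous process $X$ that equals $X^{(k)}$ on $\Omega_k$. By locality of the It\^o integral, $X$ solves \eqref{eq:main}. Finally, $\sup\|X_\ell-X\|\to0$ in probability, since this holds on each $\Omega_k$.
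\end{proof}

\section{Proof of uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $X=(u,v)$ be the difference of two solutions. Theorem~\ref{thm:ito} and \eqref{eq:mon} give
\[
\|X(t)\|_t^2\le\lambda\int_0^t\|X\|^2ds+\int_0^t\|u\|^2d|\Gamma|+Y(t),
\]
with a local martingale $Y$ starting at zero. Stop all processes at a time up to which $X$ and $Q$ are bounded and $Y$ is a uniformly integrable martingale. By \eqref{eq:Q}, Lemma~\ref{lem:gron} applies to $\|X\|^2$ with $\alpha=0$ and the stopped $Q$. So the stopped process $X$ vanishes. The stopping time can be taken equal to $T$ with probability arbitrarily close to one, which proves the theorem.
\end{proof}

\section{Proof of the necessity of the semimartingale property}\label{sec:sharp}

As in~\cite{CDS}, we superpose solutions that grow on separate frequency ranges. Here, however, $b$ is given. Short pulses in $\Gamma$ move a wave between the two components of $u$, so that it is exposed to $b$ only at times of our choosing.

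\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $V_A=H$, the operators $A=0$ and $C=0$ satisfy Assumption AC with $p=2$. So (i) implies (ii) by Theorem~\ref{thm:main}. Suppose now that (i) fails. Then the bounded process $L=\frac12\log b$ is not a semimartingale.

\emph{Step 1: switching strategies.} Consider the sums
\[
I(h)=\sum_{i=0}^{n-1}h_i\big(L(s_{i+1})-L(s_i)\big),
\]
where $0=s_0<\dots<s_n=T$ are deterministic and $h_i$ is $\F_{s_i}$-measurable. By the Bichteler--Dellacherie theorem~\cite[VIII.80]{DM}, an adapted c\`adl\`ag process is a semimartingale if and only if these sums, for $|h_i|\le1$, are bounded in probability. So they are unbounded in probability.

The same is true for $h_i\in\{0,1\}$. To see this, let $|h_i|\le1$ and put $h_i^U=1_{\{U_i\le1/2+h_i/4\}}$, with independent uniform variables $U_i$ on an auxiliary space. For a fixed point of $\Omega$, the $h_i^U$ are independent with variance at least $3/16$. Hence $\E_UI(h^U)^4\le c(\E_UI(h^U)^2)^2$ with a universal $c$. By the Paley--Zygmund inequality, with $U$-probability bounded below by a universal constant,
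\[
|I(h^U)|\ge\tfrac12|\E_UI(h^U)|=\tfrac18\big|I(h)+2(L(T)-L(0))\big| .
\]
Fubini's theorem then gives a fixed value of $U$ that proves the claim.

Replacing $h$ by $1-h$ changes the sign of $I(h)$, up to a bounded term. Changing $h_0$ also alters $I(h)$ by a bounded term. So there is $\beta>0$ such that, for every $R$, some $\{0,1\}$-valued strategy with $h_0=0$ satisfies $\P(I(h)>R)\ge\beta$.

\emph{Step 2: one frequency block.} Fix such a strategy and an integer $\nu\ge1$. For $j=(k,\alpha)\in\N\times\{0,1\}$, let $e_j$ be the $H$-normalized function $\sin kx$ in component $\alpha+1$. Its frequency under $B_b$ is $\omega_j(t)=k\,b(t)^{\alpha/2}$. Let $k_0$ be a large integer. For $1\le i<n$, let $k_i$ be the integer part of $k_{i-1}b(s_i)^{(h_{i-1}-h_i)/2}$. The index $j_i=(k_i,h_i)$ is $\F_{s_i}$-measurable. All $k_i$ lie in $[k_0/c_n,c_nk_0]$ with a deterministic $c_n$. As $k_0\to\infty$,
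\begin{equation}\label{eq:freq}
\frac{\omega_{j_i}(s_i)}{\omega_{j_{i-1}}(s_i)}\to1,\qquad\text{and hence}\qquad\frac{\omega_{j_{n-1}}(T)}{k_0}\to e^{I(h)} .
\end{equation}

Whenever $h_i\ne h_{i-1}$, write $\omega=\omega_{j_{i-1}}(s_i)$ and put
\[
\Gamma(t)=\kappa\omega^2\Pi_i\quad\text{for }t\in[s_i,s_i+2\pi\nu/\omega),\qquad \kappa=\big(1+\tfrac1{2\nu}\big)^2-1 .
\]
Here $\Pi_i$ is the $H$-orthogonal projection onto the complex line through $e_{j_{i-1}}-e_{j_i}$. Put $\Gamma=0$ at all other times. For large $k_0$, each pulse ends before $s_{i+1}$. The process $\Gamma$ is adapted, right-continuous and nonnegative, with $\Gamma(0)=0$. Since $\omega\le c\min(k_{i-1},k_i)$, we have $|\Gamma|(T)\le cn/\nu$.

Let $u=\sum y_je_j$ solve $\ddot u+(B_b+\Gamma)u=0$ with $u(0)=e_{j_0}/k_0$ and $\dot u(0)=\mathrm ie_{j_0}$. This is a finite system of ordinary differential equations, and $\|X(0)\|^2=2$. Put $S=\sup_t\|X(t)\|^2$ and $J_j=\operatorname{Im}(\overline{y_j}\,\dot y_j)$. Outside the pulses, each $J_j$ is constant, however rough $b$ is.

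During a pulse, use the time variable $\omega(t-s_i)\in[0,2\pi\nu]$. By \eqref{eq:freq} and right-continuity of $b$, the coefficient matrix for $(y_{j_{i-1}},y_{j_i})$ converges uniformly to $\mathrm{Id}+\kappa\Pi_i$ as $k_0\to\infty$. In the limit system, the sum of the two coordinates has frequency $1$ and their difference has frequency $1+1/(2\nu)$. After time $2\pi\nu$, the sum is restored and the difference has changed sign. So the two coordinates are exchanged, together with their velocities.

By continuous dependence on the coefficients, $k_0J_{j_i}$ at the end of the pulse differs from $k_0J_{j_{i-1}}(s_i)$ by at most $o(1)S$. Here $o(1)\to0$ pathwise as $k_0\to\infty$. Since $k_0J_{j_0}(0)=1$, we obtain
\[
S\ge2k_{n-1}|J_{j_{n-1}}(T)|\ge\frac{2k_{n-1}}{k_0}\big(1-o(1)S\big).
\]
By \eqref{eq:freq}, $\liminf_{k_0\to\infty}S\ge c_0e^{I(h)}$, where $c_0>0$ depends only on the bounds for $b$. Fatou's lemma gives $\P(S>c_0e^R)\ge\beta/2$ for all large $k_0$.

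\emph{Step 3: superposition.} For $l=1,2,\dots$, apply Step 2 with $c_0e^R=8^l$. Choose $\nu$ so that the resulting $\Gamma_l$ has variation at most $2^{-l}\eta$. Then choose $k_0$ so large that the frequency blocks are disjoint. Let $X_{0,l}$ be the initial value in block $l$, and put
\[
\Gamma=\sum_l\Gamma_l,\qquad X_0=\sum_l2^{-l}X_{0,l} .
\]
These data are admissible in (ii). If a solution $X$ existed, its projection onto block $l$ would be $2^{-l}$ times the solution from Step 2. Hence $\P(\sup_t\|X(t)\|^2>2^l)\ge\beta/2$ for every $l$. This contradicts the continuity of the paths of $X$.
\end{proof}

\end{document}
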